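\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Resolving Entropy Atom by Atom Using a Local Classifier with Universal Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learned measures of local atomic disorder are often read as entropies, but outside the harmonic approximation the error of this reading is generally unknown. Here, we show that an exact per-atom entropy can be learned from unlabeled snapshots by a network that distinguishes real atoms from random points in randomly diluted neighborhoods. For any equilibrium material with interaction range $r_0$, the optimal network of radius $R>2r_0$ recovers at least a fraction $(1-2r_0/R)^3$ of the excess entropy, up to an explicit correction of order $R^{-3}\ln R$ per atom. This fraction does not depend on the temperature, the strength of the interactions, or the phases present. We prove that the same training objective controls the error on (1) the total entropy, (2) individual atoms, and (3) continuous fields and their gradients. We further construct pairs of crystals with identical local statistics and different entropies. These show that no method based on environments of radius $R$ can improve on our worst-case relative error by more than a constant factor. All results are analytical.
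\end{abstract}

\section{Introduction}

Interfaces, grain boundaries and melts differ from the surrounding crystal in how disordered they are, and entropy is the quantity through which that disorder enters thermodynamics. A map of the entropy over the atoms of a simulation would therefore connect structural analysis to free energies. Chapman et al.\ \cite{sodas} took a step in this direction with SODAS, a graph neural network (GNN) order parameter that they interpret as an analogue of an atomically resolved entropy density. Their network is fitted to a chosen function of temperature along a heating run. At its optimum it returns the mean of that label given the local environment. Its output thus depends on the label and the heating schedule, and it has no established relation to the value of the entropy.

Other work on this problem falls into three classes. (1) \textit{Atom-resolved proxies} include the pair-entropy fingerprint \cite{piaggi}, entropies of local descriptors \cite{hong,quests}, per-atom log-probability models \cite{kwon}, and the entropy of learned slow states in EntroVAMP \cite{entrovamp}. They do not come with a bound on the many-atom correlations that they omit. (2) \textit{Whole-system estimators} include hypothetical scanning \cite{white}, iterated mutual information \cite{mice}, density estimation \cite{gelman} and stochastic interpolants \cite{rauscher}. They target the total entropy, without a general guarantee for a model that sees only a finite neighborhood. (3) \textit{Locality theorems} provide such guarantees in restricted settings: the harmonic site entropy of stable crystals \cite{braun,torabi}, and lattice models with strong spatial mixing \cite{marcus}. Neither setting includes a dense liquid, an anharmonic solid, or an interface between the two.

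To close this gap we introduce the Random-Order Site Entropy (ROSE), together with a classification task from which it can be learned. The approach has three advantages: (1) it needs no temperature label, reference lattice or energies, and its exact values sum to the entropy; (2) its finite-radius error has an explicit bound that holds for every finite-range potential in every equilibrium state; and (3) the resulting error on the entropy has the best possible order in the radius.

Several ingredients are known. Averaging over orderings is Shapley's rule \cite{shapley}. It underlies the random-order entropy formula on lattices and graphs \cite{kieffer,alpeev,austin} and order-agnostic generative models \cite{uria}, whose finite-window versions have recently been studied through point-to-set correlations \cite{pts}. Spatial mapping of thermodynamic quantities is also treated in ref.~\cite{gilson}. Classification against dummy points comes from spatial statistics \cite{baddeley}, and our objective is that of Nguyen, Wainwright and Jordan \cite{nwj}. Comparing the marginal and conditional entropies of a region is classical for lattice fields \cite{follmer}. To our knowledge, the universal relative error bound, its consequence for individual atoms, and the matching lower bound are new.

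\section{Results}

\subsection{Definition of ROSE}

Consider $N$ atoms at mean density $\rho$ in a periodic cell whose shortest period exceeds $2R$. An atom $x=(\vec r,\alpha)$ has a position and one of finitely many species, with mean fractions $\pi_\alpha$. An ensemble is any symmetric probability density $P(x_1,\dots,x_N)$ with finite entropy $S=-\langle\ln (N!P)\rangle$, in units of $k_B$. This entropy includes all positional and chemical disorder, vibrations included. We measure order by the entropy deficit per atom relative to the ideal gas,
\begin{equation}
K=1-\ln\rho+H(\pi)-S/N\ \ge 0,
\label{eq:K}
\end{equation}
where $H$ is the Shannon entropy. Thus $-K$ is the excess entropy per atom.

Reveal the atoms of a snapshot in a uniformly random order. The ROSE of atom $i$ and its degree of order are
\begin{equation}
s_i=-\E_{\rm order}\ln P(x_i\mid\text{atoms revealed before }i)-\frac{\ln N!}{N},
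\qquad
\sigma_i=1-\ln(\rho\pi_{\alpha_i})-s_i .
\label{eq:rose}
\end{equation}
For every order the conditional densities multiply to $P$. Hence
\begin{equation}
\sum_i s_i=-\ln(N!P),\qquad \Big\langle\sum_i s_i\Big\rangle=S,\qquad \Big\langle\sum_i\sigma_i\Big\rangle=NK .
\end{equation}
In the canonical ensemble the first sum equals $\beta(U-F)$ in each snapshot, with $\beta$ the inverse temperature, $U$ the potential energy and $F$ the configurational free energy.

Equation~\eqref{eq:rose} involves the whole cell and cannot be evaluated directly. To obtain a local version, we draw a snapshot and a uniform number $t\in(0,1)$, and form two kinds of example:
\begin{itemize}
\item \textit{Real} ($+$): place a probe on a random atom, and keep each other atom independently with probability $t$.
\item \textit{Ghost} ($-$): place a probe at a uniformly random point, with species drawn from $\pi$, and keep each atom independently with probability $t$.
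\end{itemize}
A classifier of radius $R$ is a bounded function $f$ of $t$, the probe species, and the kept atoms within $R$ of the probe. It is required to be invariant under translations, rotations, reflections and permutations. We define
\begin{equation}
J[f]=\langle f\rangle_+-\langle e^{f}\rangle_-+1,\qquad K_R=\sup_f J[f].
\label{eq:J}
\end{equation}
The learned order $\sigma_i^f$ is the mean output of $f$ with the probe on atom $i$, averaged over $t$ and the dilution. It depends only on the atoms within $R$ of atom $i$. A bounded index for visualization is obtained by applying the logistic function to $\sigma_i^f$.

\subsection{Validation of ROSE}

We validate the construction by proof, with all derivations given in the Methods. A potential has \textit{range} $r_0$ if it is a sum of invariant terms, each of which is either an interaction among atoms that are pairwise within $r_0$, or a site energy with cutoff $r_0/2$. Terms may be unbounded or equal to $+\infty$. This covers hard spheres, truncated pair potentials, embedded-atom models, and local machine-learned potentials.

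Place a spherical cavity of radius $R/2-r_0$ at random in the cell. On average it contains
\begin{equation}
n=\tfrac{4\pi}{3}\rho\,(R/2-r_0)^3
\end{equation}
atoms. Let $\Delta$ be the mean free energy, in units of $k_BT$, that would be released by equilibrating the cavity with all outside atoms frozen. In thermal equilibrium $\Delta=0$. Let $\nu$ be the number of separately conserved particle numbers, so that $\nu=1$ for an element.

\begin{theorem}\label{thm:main}
For every ensemble and every classifier $f$ of radius $R$, we have $J[f]\le K_R\le K$ and
\begin{equation}
\Big\langle\frac1N\sum_i|\sigma_i^f-\sigma_i|\Big\rangle\le\varepsilon+\sqrt{2\varepsilon},\qquad \varepsilon=K-J[f].
\label{eq:atom}
\end{equation}
If the potential has range $r_0<R/2$, then
\begin{equation}
\Big(1-\frac{2r_0}{R}\Big)^{3}(K-b)\ \le\ K_R\ \le\ K,\qquad
b=\frac{\Delta+\nu\,[1+\ln(1+n)]}{n}.
\label{eq:main}
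\end{equation}
\end{theorem}

The first statement means that any network, however poorly trained, yields an upper bound on the entropy. It also means that a network which nearly attains the correct total must be nearly correct atom by atom, so that errors cannot hide by cancellation. The second statement gives the error budget
\begin{equation}
\varepsilon\le\frac{6r_0}{R}\,K+b+\big(K_R-J[f]\big),
\label{eq:budget}
\end{equation}
whose last term is the training error. In equilibrium, an optimally trained network therefore has error $O(R^{-1})$ on the entropy per atom and mean error $O(R^{-1/2})$ on individual atoms, with no explicit dependence on $N$.

The prefactor in Eq.~\eqref{eq:main} is purely geometric. The usual area-law estimate \cite{wolf} is proportional to $\beta$ times the largest interaction across a boundary, so it diverges for repulsive cores and at low temperature. The harmonic estimates deteriorate as phonons soften \cite{torabi}. Equation~\eqref{eq:main} contains no energy scale, stability margin or correlation length. It holds unchanged at a critical point, at coexistence, and in an equilibrated glass former.

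Because this guarantee must cover the worst material, it is useful to have a test for a particular one. Take a cavity of radius $a\le R-r_0$, placed so that the probe is uniformly distributed within $a/2$ of its center. Dilute only the cavity. Give the classifier the probe's position in the cavity, the kept atoms, the cavity's undiluted conserved particle numbers, and \textit{all} atoms in a surrounding wall of thickness $r_0$. In equilibrium, the optimum $\overline K_a$ of Eq.~\eqref{eq:J} for this second task satisfies
\begin{equation}
K\le\overline K_a\le\Big(1+\frac{4r_0}{a}\Big)^3K+\frac{\nu\,[1+\ln(1+n')]}{n'},\qquad n'=\tfrac{4\pi}{3}\rho\,(a/4)^3 .
\label{eq:bracket}
\end{equation}
The two optima bracket $K$, and their difference bounds the truncation error for the material at hand.

\subsection{Entropy of Interfaces and Grains}

Theorem~\ref{thm:main} does not assume homogeneity. A single invariant network may be trained on a cell that contains several phases or grain orientations. A metastable microstructure enters the bound only through $\Delta/n$, the free energy per atom available to \textit{local} relaxation.

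The spatial distribution of ROSE also has a thermodynamic meaning. Let $\Lambda$ be any fixed region, such as a slab around an interface, and let $S(\Lambda)$ be the entropy of the atoms found in it. For every ensemble,
\begin{equation}
S-S(\Lambda^c)\ \le\ \Big\langle\sum_{\vec r_i\in\Lambda}s_i\Big\rangle\ \le\ S(\Lambda).
\label{eq:region}
\end{equation}
The left side is the entropy of the region when its surroundings are known, and the right side is its entropy when they are not. Their difference is the information shared across the boundary, which is the only part that ROSE has to apportion.

\subsection{Limits of Local Characterization}

One might hope that a better descriptor or loss function would converge faster than $r_0/R$. Without further assumptions on the material, this is impossible.

\begin{theorem}\label{thm:lower}
Let $R>2r_0$. There are arbitrarily large cells, each with a potential of range $r_0$ and two ensembles, with the following properties. Both ensembles have $\Delta=0$, $\nu=1$, and the same density, composition and energy. The environment of radius $R$ around a random atom, or a random point, has the same distribution in both. Nevertheless,
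\begin{equation}
0<K^{(1)}\le\Big(1-\frac{r_0}{10R}\Big)K^{(2)}.
\label{eq:lower}
\end{equation}
Any estimate of $K$ computed from these distributions therefore has relative error at least $r_0/(20R)$ on one of the two ensembles.
\end{theorem}

The two ensembles are crystals threaded by chains of atoms that share a chemical label. The chains close into small loops in one crystal and run across the cell in the other. Each chain contributes the entropy of one label, but a local observer cannot count the chains. In these examples $b/K$ can be made arbitrarily small. The best worst-case relative error, apart from the term $b$, thus lies between $r_0/(20R)$ and $6r_0/R$. The lower limit applies to SODAS, to the pair-entropy fingerprint, and to any other method that uses only the statistics of static environments of radius $R$.

\subsection{From Site Entropies to a Continuous Field}

Let $w\ge0$ be a smooth kernel of unit integral. Define $\Phi(\vec r)=\sum_i\sigma_i\,w(\vec r-\vec r_i)$, and define $\Phi^f$ in the same way from $\sigma_i^f$. The mean integral of $\Phi$ is exactly $NK$. The triangle inequality and Eq.~\eqref{eq:atom} give
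\begin{equation}
\frac1N\Big\langle\int|\Phi^f-\Phi|\Big\rangle\le\varepsilon+\sqrt{2\varepsilon},\qquad
\frac1N\Big\langle\int|\nabla\Phi^f-\nabla\Phi|\Big\rangle\le\big(\varepsilon+\sqrt{2\varepsilon}\big)\int|\nabla w| .
\end{equation}
The atoms-to-field mapping proposed in ref.~\cite{sodas} thereby acquires physical units, a sum rule, and an error bound on its gradient.

\section{Discussion and Conclusion}

We have shown that the entropy of a locally equilibrated material with short-range forces can be distributed exactly over its atoms, and that this distribution can be learned from local environments. The relative truncation error is governed by the ratio of the interaction range to the network's radius. For harmonic crystals and strongly mixing lattice models, the specialized theories \cite{braun,torabi,marcus} can give faster convergence. Theorem~\ref{thm:lower} shows that a faster rate cannot hold in general.

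Four limitations remain. First, we report no simulations, and we do not bound the data or optimization effort needed to approach $K_R$. The inequality $J[f]\le K$ holds for any network, but the opposite bounds concern optima. Second, the worst-case constant is large: an a priori accuracy of 10\% requires $R\approx60\,r_0$. Whether a few neighbor shells suffice for a metal such as aluminum is a numerical question, which Eq.~\eqref{eq:bracket} is designed to address. Third, Theorem~\ref{thm:lower} uses hard constraints and many species, and it does not show that the single-atom rate $R^{-1/2}$ is optimal. Fourth, unscreened long-range forces and quantum effects are not treated.

\section{Methods}

\subsection{Training Data and Network Requirements}

Training examples are formed from snapshots by deleting atoms, so no additional dynamics is needed. After averaging over orientations, the optimal $f$ is the log-likelihood ratio of real to ghost examples, understood as a limit of bounded functions. This is also the optimal logit under the binary cross-entropy loss.

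The functional $J$ is concave, so the average of a non-invariant classifier over rotations and reflections scores at least the average score of its rotated copies. The input space is compact, and every bounded classifier is a limit in mean of continuous ones with the same bound. Any architecture that uniformly approximates continuous invariant functions therefore has supremum $K_R$. GNNs that use only bond lengths within a cutoff need not have this property \cite{pozdnyakov}, although $J[f]\le K$ and Eq.~\eqref{eq:atom} still apply to them.

\subsection{Random-Order Identity}

Let $\mu$ be the measure $\rho\pi_\alpha\,d\vec r$ on positions and species. Our reference is the Poisson process with intensity $\mu$. For a random configuration $X$ with density $p$ relative to this reference, write $D(X)=\E\ln p(X)\ge0$. Write $D(X\mid Z)$ for the mean of the same quantity under the conditional law given $Z$, and $X_\Lambda$ for the restriction of $X$ to $\Lambda$. The reference is independent on disjoint regions, so
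\begin{equation}
D(X_{\Lambda\cup\Lambda'})=D(X_{\Lambda'})+D(X_\Lambda\mid X_{\Lambda'})\qquad(\Lambda\cap\Lambda'=\emptyset).
\label{eq:chain}
\end{equation}
For the whole cell, $p=e^NN!P/\prod_i\rho\pi_{\alpha_i}$, which gives $D(X)=NK$.

Give each atom an independent uniform time $t_x\in(0,1)$, and let $X_t$ be the set of atoms with $t_x<t$. A \textit{predictor} is a bounded function $h(x,t,X_t)$. Its score on a region $\Lambda$ is
\begin{equation}
\cJ_\Lambda[h]=\E\Big[\sum_{x\in X_\Lambda}h(x,t_x,X_{t_x})-\int_0^1\!\!\int_\Lambda\big(e^{h(x,t,X_t)}-1\big)\,d\mu\,dt\Big].
\end{equation}
The following lemma is a form of the likelihood formula for marked point processes \cite{jacod}. We include a direct proof.

\begin{lemma}\label{lem}
Let $X$ have at most $N$ atoms in a bounded domain $\Omega$, with density $p$. There is a function $u(x,t,X_t)\ge0$ such that, for all $h\ge0$,
\begin{equation}
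\E\sum_{x\in X}h(x,t_x,X_{t_x})=\E\int_0^1\!\!\int_\Omega u\,h\,d\mu\,dt .
\label{eq:comp}
\end{equation}
With $\phi(u)=u\ln u-u+1$, every $\Lambda\subset\Omega$ satisfies
\begin{equation}
\sup_h\cJ_\Lambda[h]=Q(\Lambda):=\E\int_0^1\!\!\int_\Lambda\phi(u)\,d\mu\,dt,\qquad\text{and}\qquad Q(\Omega)=D(X).
\label{eq:var}
\end{equation}
\end{lemma}

\begin{proof}
Under the reference law, the atoms before and after time $t$ form independent Poisson processes. The density of $X_t$ relative to the Poisson process with intensity $t\mu$ is therefore the finite sum
\begin{equation}
G_t(\xi)=e^{-(1-t)\mu(\Omega)}\sum_{j\ge0}\frac{(1-t)^j}{j!}\int p(\xi\cup\{y_1,\dots,y_j\})\,d\mu^j .
\label{eq:G}
\end{equation}
Set $u(x,t,\xi)=G_t(\xi\cup\{x\})/G_t(\xi)$. If the denominator vanishes for some $t<1$, so does the numerator for almost every $x$, and we put $u=0$.

The Mecke formula \cite{last} states that $\E_0\sum_{x\in X}\Psi(x,X\setminus\{x\})=\E_0\int\Psi(x,X)\,d\mu$, where $\E_0$ is the Poisson expectation. Apply it to atoms marked with their times, with weight $p$, and integrate out the atoms later than $t$. The left side of Eq.~\eqref{eq:comp} becomes $\E_0\iint G_t(X_t\cup\{x\})\,h\,d\mu\,dt$, which equals the right side.

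Differentiating Eq.~\eqref{eq:G} gives $\partial_t\ln G_t(\xi)=-\int(u-1)\,d\mu$. Almost surely $0<G_t(\xi)<\infty$ for all $\xi\subset X$ and $t<1$. Indeed, this property does not depend on $t$, and every subset of $X$ equals $X_{1/2}$ with positive probability. Now $\ln G_t(X_t)$ starts at $0$, jumps by $\ln u$ when an atom arrives, and ends at $\ln p(X)$. Thus
\begin{equation}
\ln p(X)=\sum_{x\in X}\ln u(x,t_x,X_{t_x})-\int_0^1\!\!\int_\Omega(u-1)\,d\mu\,dt .
\end{equation}
Taking expectations with Eq.~\eqref{eq:comp} gives $D(X)=Q(\Omega)$. The expectations are well defined because $u\ln u\ge-1/e$ and $\E\iint u\le N$.

Finally, Eq.~\eqref{eq:comp} gives $\cJ_\Lambda[h]=\E\int_0^1\!\int_\Lambda(uh-e^h+1)\,d\mu\,dt$. The integrand is at most $\phi(u)$. When $h$ is $\ln u$ clipped to $[-m,m]$, it is nonnegative and increases to $\phi(u)$ as $m\to\infty$. Monotone convergence proves Eq.~\eqref{eq:var}.
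\end{proof}

From here on, $u$ and $Q$ refer to the whole cell. There $X$ has exactly $N$ atoms, so only one term of Eq.~\eqref{eq:G} survives, and
\begin{equation}
u(x,t,\xi)=\frac{N-|\xi|}{1-t}\,\frac{P(x\mid\xi)}{\rho\pi_\alpha}.
\end{equation}
The number of atoms preceding atom $i$ is uniform on $\{0,\dots,N-1\}$, and $-\ln(1-t_{x_i})$ has mean $1$. Comparison with Eq.~\eqref{eq:rose} shows that, for a fixed snapshot,
\begin{equation}
\sigma_i=\E_{\rm times}\ln u(x_i,t_{x_i},X_{t_{x_i}}).
\label{eq:sigma}
\end{equation}

\subsection{Derivation of the Error Bounds}

\subsubsection{Total and Per-Atom Errors}

A classifier $f$ defines a predictor whose score on the whole cell is $NJ[f]$. Lemma~\ref{lem} gives $J[f]\le K$, and hence $K_R\le K$. Put $v=f-\ln u$ and $\psi(v)=e^v-1-v$. Then
\begin{equation}
N\varepsilon=\E\iint\big(u\ln u-u-uf+e^f\big)\,d\mu\,dt\ \ge\ \E\iint_{u>0}u\,\psi(v)\,d\mu\,dt=\E\sum_{x\in X}\psi(v),
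\end{equation}
where the last step is Eq.~\eqref{eq:comp}. Let $z=N^{-1}\E\sum_x|v|$. We have $\psi(v)\ge\psi(-|v|)$, and $\psi$ is convex. Jensen's inequality and $e^{-z}\ge(2-z)/(2+z)$ then give
\begin{equation}
\varepsilon\ge\psi(-z)\ge\frac{z^2}{2+z}.
\end{equation}
Solving for $z$ yields $z\le\varepsilon+\sqrt{2\varepsilon}$. By Eq.~\eqref{eq:sigma}, $|\sigma_i^f-\sigma_i|\le\E_{\rm times}|v|$ at atom $i$. This proves Eq.~\eqref{eq:atom}.

\subsubsection{Regional Sum Rule}

Predictors that see only the atoms in $\Lambda$ form a subclass of all predictors. Lemma~\ref{lem}, applied to both $X_\Lambda$ and $X$, gives $D(X_\Lambda)\le Q(\Lambda)$. Apply the same inequality to $\Lambda^c$, and use $Q(\Lambda)+Q(\Lambda^c)=D(X)$ with Eq.~\eqref{eq:chain}. The result is
\begin{equation}
D(X_\Lambda)\le Q(\Lambda)\le D(X_\Lambda\mid X_{\Lambda^c}).
\label{eq:sandwich}
\end{equation}
Let $c_\Lambda=\rho|\Lambda|-\E\sum_{x\in X_\Lambda}\ln(\rho\pi_\alpha)$. Writing out the Poisson weight shows that $S(\Lambda)=c_\Lambda-D(X_\Lambda)$. Equations~\eqref{eq:comp} and \eqref{eq:sigma} give $\langle\sum_{\vec r_i\in\Lambda}s_i\rangle=c_\Lambda-Q(\Lambda)$. This proves the upper bound in Eq.~\eqref{eq:region}. The lower bound is the upper bound for $\Lambda^c$, subtracted from $S$.

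\subsubsection{Universal Locality Bound}

Let $A\subset B$ be the balls of radii $R/2-r_0$ and $R/2$ about the origin, and let $W=B\setminus A$ be the wall. Choose a random frame $g:\vec r\mapsto\vec y+O\vec r$, with $\vec y$ uniform in the cell and $O$ uniform in the orthogonal group. Let $Y=g^{-1}X$ be the periodically extended configuration seen in this frame. Let $Z$ consist of $g$ and all atoms of the cell outside $gA$. Let $C$ list the $\nu$ conserved particle numbers in $gA$. Both $Y_W$ and $C$ are functions of $Z$.

Every term of the potential that is affected by atoms in $gA$ is determined by the atoms in $gB$. By invariance, these terms have the same form in every frame. The Boltzmann law of the cavity given $Z$ is therefore a single kernel $\gamma(\,\cdot\mid Y_W,C)$. The free energy released on equilibration is the relative entropy
\begin{equation}
\Delta=\E\,\mathrm{KL}\big(\mathrm{Law}(Y_A\mid Z)\,\big\|\,\gamma(\,\cdot\mid Y_W,C)\big).
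\end{equation}
The proof of Eq.~\eqref{eq:main} has three steps.

\textit{Step 1: the cavity, given its exterior, carries at least its share of the order.} Each point of the cell lies in $gA$ with probability $n/N$. Hence $\E_gQ(gA)=nK$, and Eq.~\eqref{eq:sandwich} gives
\begin{equation}
nK\le D(Y_A\mid Z).
\label{eq:s1}
\end{equation}

\textit{Step 2: the wall screens the exterior.} In terms of conditional mutual information,
\begin{equation}
D(Y_A\mid Z)=D(Y_A\mid Y_W)+I(Y_A;C\mid Y_W)+I(Y_A;Z\mid Y_W,C).
\end{equation}
The first term is at most $D(Y_B)$, by Eq.~\eqref{eq:chain} and $D(Y_W)\ge0$. The second is at most $H(C)$. Each component of $C$ is a nonnegative integer with mean at most $n$. Its entropy is thus at most that of the geometric law with mean $n$, which is below $1+\ln(1+n)$. The third term is at most $\Delta$, because adding $\E\,\mathrm{KL}(\mathrm{Law}(Y_A\mid Y_W,C)\,\|\,\gamma)\ge0$ to it gives $\Delta$. Therefore
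\begin{equation}
D(Y_A\mid Z)\le D(Y_B)+\nu[1+\ln(1+n)]+\Delta=D(Y_B)+nb.
\label{eq:s2}
\end{equation}

\textit{Step 3: a local classifier sees all the order in $B$.} Let $h$ be a predictor for $Y_B$. For $\vec r\in B$ and a set $\xi$ of neighbors in relative coordinates, define
\begin{equation}
f_{\vec r,O}(t,\alpha,\xi)=h\big((\vec r,\alpha),\,t,\,(\vec r+O^{-1}\xi)\cap B\big).
\end{equation}
Since $B$ has diameter $R$, only neighbors within $R$ matter. In the real-atom term of $\cJ_B[h]$, change variables from $\vec y$ to $\vec r=O^{-1}(\vec r_i-\vec y)$. In the ghost term, note that $\vec y+O\vec r$ is uniform in the cell. This gives
\begin{equation}
\cJ_B[h]=\rho\int_B\E_O J[f_{\vec r,O}]\,d\vec r\le\rho\int_BJ[\E_Of_{\vec r,O}]\,d\vec r\le\rho|B|K_R ,
\end{equation}
because $J$ is concave and $\E_Of_{\vec r,O}$ is an invariant classifier. By Lemma~\ref{lem},
\begin{equation}
D(Y_B)\le\rho|B|K_R.
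\label{eq:s3}
\end{equation}

Equations~\eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} combine to $n(K-b)\le\rho|B|K_R$. Since $n/(\rho|B|)=(1-2r_0/R)^3$, Theorem~\ref{thm:main} follows. \qed

\subsubsection{Two-Sided Bracket}

Now let $A$ have radius $a$, with $W$, $C$ and $Z$ defined accordingly. Let $A_0$ and $A'$ be the balls of radii $a/2$ and $a/4$ about the origin.

As in Step 1, $\rho|A_0|K=\E_gQ(gA_0)$. The supremum that defines $Q(gA_0)$ can only grow if the predictor also sees $Z$ and the times of the outside atoms. Apply Lemma~\ref{lem} to the conditional law of the cavity. In equilibrium this law is $\gamma(\,\cdot\mid Y_W,C)$, so the optimal predictor uses the extra information only through $(Y_W,C)$. The enlarged supremum, averaged over $g$, is therefore $\rho|A_0|\overline K_a$. This proves $K\le\overline K_a$.

Conversely, take a classifier for the second task, and fix the orientation of the cavity and its offset from the probe. Its score on the whole cell is $N/n'$ times its mean score on a randomly placed ball $g'A'$. Whenever the probe lies in $g'A'$, that ball is contained in the probe's cavity. The classifier's input is then determined by the probe, $t$, $X_t\cap g'A'$, and the atoms and times outside $g'A'$. By Lemma~\ref{lem}, its mean score on this ball is at most $D(Y_{A'}\mid Z')$, where $Z'$ consists of $g'$ and the exterior atoms.

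Let $B'$ be the ball of radius $a/4+r_0$. Step 2 bounds the last quantity by $D(Y_{B'})+\nu[1+\ln(1+n')]$. Convexity of relative entropy and Eq.~\eqref{eq:sandwich} give $D(Y_{B'})\le\E_{g'}D(X_{g'B'})\le\rho|B'|K$. Dividing by $n'$ and averaging over offset and orientation proves Eq.~\eqref{eq:bracket}. \qed

\subsection{Construction of Locally Identical Crystals}

\subsubsection{Lattice and Potential}

Let $k=\lfloor2R/r_0\rfloor+1$, so that $2R<kr_0<5R/2$ and $k\ge5$. Choose a lattice $L$ with nearly orthogonal basis vectors $\vec b_1,\vec b_2,\vec b_3$, of lengths slightly below $r_0/4$. We can arrange that coordinate planes $4k$ steps apart are separated by more than $2R$. We can also arrange that the six products $\vec b_i\cdot\vec b_j$ are rationally independent. Two lattice vectors then have equal length only if they agree up to sign.

The cell is spanned by the vectors $8kM\vec b_i$, with $M$ a large integer, and $N$ is its number of lattice sites. A species consists of a flag in $\{0,1\}$ and a color in $\{1,\dots,q\}$. Only the total number of atoms is conserved. Fix $r_c$ close to $0.4\,r_0$ and different from all lattice distances. The energy is zero if the following rules hold, and infinite otherwise:
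\begin{enumerate}
\item The atoms within $r_c$ of each atom match, one to one and within a tolerance $\eta$, the points within $r_c$ of the origin in some rotated copy of $L$.
\item Two atoms whose distance is within $2\delta$ of $|\vec b_3|$ have equal flags.
\item Two atoms with flag $1$ whose distance is within $2\delta$ of $4|\vec b_1|$ or $4|\vec b_2|$ have equal colors.
\end{enumerate}
For small $\delta$ this potential has range $r_0$. Among atoms lying within $\delta$ of lattice sites, rules 2 and 3 then act exactly on the separations $\pm\vec b_3$, $\pm4\vec b_1$ and $\pm4\vec b_2$.

We claim that, for small $\eta$, rule 1 places one atom within $\delta$ of each site of a translate of $L$. By compactness it suffices to show that $\eta=0$ forces an exact translate. Suppose the neighborhood of an atom at $\vec r$ agrees with $\vec r+OL$. Each adjacent atom $\vec r\pm O\vec b_i$ then has neighbors at all three separations $O\vec b_j$, up to sign. Its own copy of the lattice contains $OL$ and has the same density, so it equals $OL$. By induction, every site of $\vec r+OL$ is occupied and has a perfect neighborhood. These neighborhoods cover space, so there are no other atoms. Periodicity requires $8kM\vec b_i\in OL$. Comparing lengths gives $O^{-1}\vec b_i=\pm\vec b_i$, and hence $OL=L$. This proves the claim. Sufficiently small displacements from $L$ satisfy rule 1, so the allowed positions have positive volume.

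\subsubsection{Two Frozen Patterns}

By rule 2, flags are constant along columns parallel to $\vec b_3$. Label the column through $4i\vec b_1+4j\vec b_2$ by $(i,j)$. We flag the columns whose labels lie on the following segments or their translates by $2k\mathbb Z^2$, and no others:
\begin{align*}
\text{both patterns:}&\quad \{0\}\times[0,k],\quad\{k\}\times[0,k],\quad[0,k]\times\{0\};\\
\text{pattern 1 only:}&\quad[0,k]\times\{k\};\\
\text{pattern 2 only:}&\quad[k,2k]\times\{k\}.
\end{align*}
In each lattice layer, pattern 1 forms closed squares of $4k$ atoms. Pattern 2 forms square waves of $4kM$ atoms that wrap around the cell. Both have the same number $N_1$ of flagged atoms. Rule 3 forces each square or wave to have a single color, and all other colors are free.

Ensemble $j$ is the Boltzmann distribution conditioned on the flags forming a lattice translate of pattern $j$. Every column has atoms outside any cavity of radius at most $R$, so the exterior determines the pattern. The conditioning therefore leaves the law of the cavity unchanged, and $\Delta=0$. The number of allowed species assignments does not depend on the positions. The positions thus have the same law in both ensembles, and given the positions, the translate of the pattern is uniform.

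\subsubsection{Local Statistics and Entropies}

Fix the positions and any ball of radius $R$. For small $\delta$, the coordinates $i$ and $j$ of its atoms each lie in an interval shorter than $k$. The resulting rectangle meets at most one line $j\in k\mathbb Z$ and at most one line $i\in k\mathbb Z$.

If the rectangle meets no line $j\equiv k\pmod{2k}$, the two patterns agree on its horizontal strip. Otherwise they differ on that strip by a shift of $k$ in $i$. The translate is uniform, so the flags in the ball have the same law in both ensembles. In each layer, the flagged atoms in the rectangle lie on one segment, or on two segments that share a corner. They therefore share one uniform color. The colors of different layers and of unflagged atoms are independent and uniform. Hence the full contents of the ball have the same law in both ensembles.

The numbers of chains are $c_1=N_1/(4k)$ and $c_2=N_1/(4kM)$. Ensemble $j$ has $N-N_1+c_j$ independent colors, and $H(\pi)$ equals $\ln q$ plus a constant. Equation~\eqref{eq:K} gives
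\begin{equation}
NK^{(j)}=(N_1-c_j)\ln q+\text{terms independent of }q .
\end{equation}
As $q\to\infty$, both $K^{(j)}$ diverge while $b$ stays fixed, and
\begin{equation}
\frac{K^{(1)}}{K^{(2)}}\longrightarrow\frac{1-1/(4k)}{1-1/(4kM)} .
\end{equation}
Since $1/(4k)>r_0/(10R)$, Eq.~\eqref{eq:lower} holds for every sufficiently large $M$ once $q$ is large enough. A common estimate with relative error below $r_0/(20R)$ on both ensembles would imply $K^{(2)}-K^{(1)}<r_0K^{(2)}/(10R)$, contradicting Eq.~\eqref{eq:lower}. This proves Theorem~\ref{thm:lower}. \qed

\section*{Data Availability}
No data were generated or analyzed.

\begin{thebibliography}{99}
\bibitem{sodas} Chapman, J., Hsu, T., Chen, X., Heo, T. W. \& Wood, B. C. Quantifying disorder one atom at a time using an interpretable graph neural network paradigm. arXiv:2203.10177 (2022).
\bibitem{piaggi} Piaggi, P. M. \& Parrinello, M. Entropy based fingerprint for local crystalline order. \textit{J. Chem. Phys.} \textbf{147}, 114112 (2017).
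\bibitem{hong} Hong, Q.-J. \& Liu, Z.-K. A generalized approach for rapid entropy calculation of liquids and solids. arXiv:2403.19872 (2024).
\bibitem{quests} Schwalbe-Koda, D. et al. Model-free estimation of completeness, uncertainties, and outliers in atomistic machine learning using information theory. \textit{Nat. Commun.} \textbf{16}, 4014 (2025).
\bibitem{kwon} Kwon, H. et al. A probabilistic framework for crystal structure denoising, phase classification, and order parameters. arXiv:2512.11077 (2025).
\bibitem{entrovamp} Chen, M., Wang, X., Zhang, Z., Li, Q. \& Zhong, P. Linking information entropy to atomistic thermodynamics by dynamically coarse-graining graph latent representations. arXiv:2611.39626 (2026).
\bibitem{white} White, R. P. \& Meirovitch, H. A simulation method for calculating the absolute entropy and free energy of fluids: application to liquid argon and water. \textit{Proc. Natl. Acad. Sci. USA} \textbf{101}, 9235 (2004).
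\bibitem{mice} Nir, A., Sela, E., Beck, R. \& Bar-Sinai, Y. Machine-learning iterative calculation of entropy for physical systems. \textit{Proc. Natl. Acad. Sci. USA} \textbf{117}, 30234 (2020).
\bibitem{gelman} Gelman, S. D. \& Cohen, G. Nonequilibrium entropy from density estimation. arXiv:2405.04877 (2024).
\bibitem{rauscher} Rauscher, P. M. Entropy estimates from stochastic interpolants. arXiv:2609.18093 (2026).
\bibitem{braun} Braun, J., Duong, M. H. \& Ortner, C. Thermodynamic limit of the transition rate of a crystalline defect. \textit{Arch. Ration. Mech. Anal.} \textbf{238}, 1413 (2020).
\bibitem{torabi} Torabi, T., Linghu, J. \& Wang, Y. Local surrogates for harmonic vibrational entropy in multilattices. arXiv:2605.26588 (2026).
\bibitem{marcus} Marcus, B. \& Pavlov, R. Computing bounds for entropy of stationary $\mathbb Z^d$ Markov random fields. arXiv:1204.2612 (2012).
\bibitem{shapley} Shapley, L. S. A value for $n$-person games. In \textit{Contributions to the Theory of Games II}, 307 (Princeton Univ. Press, 1953).
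\bibitem{kieffer} Kieffer, J. C. A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space. \textit{Ann. Probab.} \textbf{3}, 1031 (1975).
\bibitem{alpeev} Alpeev, A. Random ordering formula for sofic and Rokhlin entropy of Gibbs measures. arXiv:1705.08559 (2017).
\bibitem{austin} Austin, T. \& Podder, M. Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees. \textit{J. Stat. Phys.} \textbf{170}, 932 (2018).
\bibitem{uria} Uria, B., Murray, I. \& Larochelle, H. A deep and tractable density estimator. In \textit{Proc. ICML} (2014).
\bibitem{pts} Point-to-set correlations and masked diffusions. arXiv:2612.06473 (2026).
\bibitem{gilson} Gilson, M. K. \& Kurtzman, T. A generalized theory for the structural and spatial mapping of energy, entropy, and free energy. ChemRxiv, doi:10.26434/chemrxiv.15000996/v2 (2026).
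\bibitem{baddeley} Baddeley, A., Coeurjolly, J.-F., Rubak, E. \& Waagepetersen, R. Logistic regression for spatial Gibbs point processes. \textit{Biometrika} \textbf{101}, 377 (2014).
\bibitem{nwj} Nguyen, X., Wainwright, M. J. \& Jordan, M. I. Estimating divergence functionals and the likelihood ratio by convex risk minimization. \textit{IEEE Trans. Inf. Theory} \textbf{56}, 5847 (2010).
\bibitem{follmer} F\"ollmer, H. On entropy and information gain in random fields. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{26}, 207 (1973).
\bibitem{wolf} Wolf, M. M., Verstraete, F., Hastings, M. B. \& Cirac, J. I. Area laws in quantum systems: mutual information and correlations. \textit{Phys. Rev. Lett.} \textbf{100}, 070502 (2008).
\bibitem{pozdnyakov} Pozdnyakov, S. N. \& Ceriotti, M. Incompleteness of graph neural networks for points clouds in three dimensions. \textit{Mach. Learn.: Sci. Technol.} \textbf{3}, 045020 (2022).
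\bibitem{jacod} Jacod, J. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{31}, 235 (1975).
\bibitem{last} Last, G. \& Penrose, M. \textit{Lectures on the Poisson Process}, Theorem 4.1 (Cambridge Univ. Press, 2017).
\end{thebibliography}

\end{document}
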